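\documentclass[12pt]{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\overline{\mathcal{S}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
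\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\title{Quillen metric for degenerating parabolic bundles\\ on Riemann surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We determine the asymptotics of the Quillen metric when a Riemann surface is pinched to a surface with cusps and the metric of the bundle acquires singularities of the form $|z|^{2\alpha}|\log|z||^{\beta}$. All weights are allowed, including those for which the Laplacian has no spectral gap.

The divergent term is given by the second Bernoulli polynomial. The finite part is the Quillen metric of the normalization times an explicit constant, corrected by the energy lost in the thin part of the surface. No growth assumption is made there. This extends Finski's restriction theorem to parabolic bundles and gives a necessary and sufficient condition for it to hold.

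The proof also gives a compact perturbation theorem for all weights, with an explicit constant.

\tableofcontents

\section{Introduction}

This article describes what happens to the Quillen metric when a Riemann surface is pinched to a surface with cusps and the Hermitian bundle becomes singular at the same time.

For a coherent sheaf $E$ on a compact curve, put $\lambda(E)=(\det H^0(E))^{-1}\otimes\det H^1(E)$. In a flat family these lines form a line bundle \cite{KM}. Finski \cite{Fin3} considered the bundles $\xi\otimes\omega_{X/S}(D)^n$ on a family of nodal curves with smooth total space, where $n\le 0$ and $\xi$ has a smooth metric. He assumed that the fiberwise metric with cusps is good in the sense of Mumford and has log-log growth. His restriction theorem says that the renormalized Quillen norm converges, at a singular fiber, to a universal multiple of the Quillen norm of the normalization. In that setting the limiting bundle has trivial holonomy around the cusps, and its Laplacian has a spectral gap. We drop both of these features, allow every $n$, and replace the growth assumptions by a necessary and sufficient condition.

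For a holomorphic coordinate $z$ we write $z=e^{i(x+iy)}$, and we write a conformal metric as $g=e^{2\phi}(dx^2+dy^2)$. A \emph{surface with cusps} is a compact, possibly disconnected, Riemann surface $\overline M$ with a finite set $D$ and a conformal metric $g$ on $M=\overline M\setminus D$, such that $e^{-\phi}=y$ near each $P\in D$ for some coordinate $z_P$. The \emph{Wolpert norm} at $P$ is defined by $\|dz_P\|_W=1$.

Let $E$ be a holomorphic vector bundle of rank $r$ on $\overline M$. Near each $P\in D$ we fix a coordinate $z$, not necessarily $z_P$, and a holomorphic frame $e=(e_1,\dots,e_r)$.

\begin{defn}
Let $\alpha$, $\beta$ be diagonal matrices with entries $\alpha_j\in[0,1]$, $\beta_j\in\mathbb R$. A Hermitian metric $h$ on $E|_M$ is \emph{parabolic of weights $(\alpha,\beta)$} at $P$ if $h=h^0e^u$ near $P$, where
\begin{enumerate}
\item[a)] $h^0$ has the matrix $|z|^{2\alpha}y^{\beta}H_\infty$, with $H_\infty$ a constant positive matrix commuting with $\alpha$ and $\beta$;
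\item[b)] for some $\delta>0$, the endomorphism $u$ and all its covariant derivatives, taken and measured with $g$ and $h^0$, are $O(y^{-\delta})$.
\end{enumerate}
\end{defn}

For example, $\xi\otimes\omega_M(D)^n$ has weights $(0,2n)$. Flat unitary bundles have $\beta=0$ and arbitrary $\alpha$.

Let $E^\natural$ be the sheaf of holomorphic sections $f$ with $\int_{y<R}|f|^2dA=O(\log R)$. It is generated by the $e_j$, except that $e_j$ is replaced by $ze_j$ if $\alpha_j=0$, $\beta_j>1$, and by $z^{-1}e_j$ if $\alpha_j=1$, $\beta_j\le1$. These replacements exchange the weights $\alpha_j=0$ and $\alpha_j=1$. In Section \ref{s:quillen} we define the Quillen norm $\|\cdot\|_Q$ on $\lambda(E^\natural)$ by a regularized heat trace. If $E=E^\natural$, we put
\begin{equation}\label{ren}
\log\|v\|_\ren^2=\log\|v\|_Q^2-\sum_{P\in D}\Big(\tr B_2(\alpha)\,\log\|dz\|_W+\tr\big(B_1(\alpha)\log H_\infty\big)\Big),
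\end{equation}
where $B_1(\alpha)=\alpha-\frac12$ and $B_2(\alpha)=\alpha^2-\alpha+\frac16$. In general, we identify $\lambda(E)$ with $\lambda(E^\natural)$, using the sections $z^ke_j$ as bases of the quotients, and we take the renormalized norm of $E^\natural$.

Next we define an energy density. Put $\DD=\partial_x+i\partial_y$. Let $eG$ be the orthonormal frame obtained from $e$ by the Gram--Schmidt process. The matrix $G$ is upper triangular, and we write its diagonal entries as $e^{-\psi_j/2}$. Let $\Theta$ be the strictly upper triangular part of $G^{-1}\DD G$. We set
\begin{equation}\label{energy}
\chi_j=\psi_j+\phi+2\alpha_jy,\qquad
\en_\alpha=\frac1{8\pi}\Big(\sum_j|\nabla\chi_j|^2+2|\Theta|^2-\frac r3|\nabla\phi|^2\Big)dx\,dy .
\end{equation}
For a parabolic metric, $\nabla\chi_j$, $\Theta$ and $\nabla\phi$ are $O(1/y)$. This is clear for $h^0$. It persists for $h^0e^u$ because the Gram--Schmidt process commutes with conjugation by diagonal unitary matrices. Hence $\en_\alpha$ is integrable.

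Now let $\pi:X\to S$ be a proper flat family of nodal curves over a complex manifold, with smooth general fiber. The space $X$ may be singular. Fix $s_0\in S$, and write $X=\{zw=t(s)\}$ near each node $Q$ of $X_{s_0}$. Let $\mathscr E$ be a coherent sheaf on $X$ which is locally free of rank $r$ away from the nodes. We suppose that near $Q$ it has generators $e_j,e_j'$, $1\le j\le r$, and relations
\begin{equation}\label{module}
we_j=a_je_j',\qquad ze_j'=a_j'e_j,\qquad\text{where } a_ja_j'=t.
\end{equation}
Here $a_j,a_j'$ are holomorphic functions on $S$, and for each $j$ either $a_j=1$ or $a_j(s_0)=a_j'(s_0)=0$. A vector bundle on $X$ has this form with all $a_j=1$. The second case is Faltings' model for a degeneration to a torsion-free sheaf \cite{Fal}.

Let $\sigma_1,\dots,\sigma_m$ be disjoint sections of $\pi$ avoiding the nodes. Near each of them we fix a fiberwise coordinate $z$ and a frame $e$. After rescaling, all the charts contain the closed unit discs, and the charts are disjoint. The \emph{thin part} of $X_s$ is the union of the punctured unit discs at the $\sigma_i(s)$ and of the \emph{necks} $\{|z|,|w|<1\}$.

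Replacing each neck by two unit discs, with frames $e$ and $e'$, gives a family of smooth curves $Y_s$ with a vector bundle $E_s$. The curve $Y_{s_0}$ is the normalization of $X_{s_0}$. If $a_j\neq1$, the $j$-th summands of $\mathscr E_{s_0}$ and of the direct image of $E_{s_0}$ coincide. If $a_j=1$, both have colength one in the sheaf generated by $e_j$ and $w^{-1}e_j'$ on the two branches. Using $w^{-1}e_j'$ as a basis of both quotients, we get
\begin{equation}\label{ident}
\lambda(\mathscr E_{s_0})\simeq\lambda(E_{s_0}).
\end{equation}

We let $s$ tend to $s_0$ along any set of smooth fibers, for example along a sequence. We suppose that
\[
\alpha_j(s):=\log|a_j(s)|\big/\log|t(s)|\longrightarrow\alpha_j\in[0,1],
\]
which always holds along a subsequence, and we put $\alpha'=1-\alpha$. Our assumption on the metrics is the following.
\begin{enumerate}
\item[(H)] \textit{For $s\ne s_0$, the metric $g_s$ on $X_s$ has cusps at the $\sigma_i(s)$, and $h_s$ is a metric on $\mathscr E_s$, parabolic there with weights independent of $s$. Away from the nodes and the sections, $(g_s,h_s)$ converges locally in $\mathscr C^1$ to metrics $(g_{s_0},h_{s_0})$ on $(Y_{s_0},E_{s_0})$. The limit has cusps at the $\sigma_i(s_0)$, where it is parabolic with the same weights. It also has cusps at the two points over each node, where it is parabolic of weights $(\alpha,\beta)$ and $(\alpha',\beta')$ for some $\beta,\beta'$.}
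\end{enumerate}
Nothing is assumed about the metrics inside the necks. Let $\cE(s)$ be the integral of \eqref{energy} over the thin part, where on a neck we use the weights $\alpha(s)$. Let $\cE(s_0)$ be the integral of \eqref{energy} over the punctured unit discs of $Y_{s_0}$. Finally, define
\begin{equation}\label{const}
c(\alpha,\beta)=
\begin{cases}
\dfrac{\beta-1}{2}\,\log\dfrac{2^{2\alpha-1}\,\Gamma(\alpha)}{\Gamma(1-\alpha)}, & 0<\alpha<1,\\[3mm]
\frac12\sgn(1-\beta)\log|1-\beta|, & \alpha\in\{0,1\},\ \beta\neq1,\\[1mm]
\frac12\log2, & \alpha\in\{0,1\},\ \beta=1.
\end{cases}
\end{equation}

\begin{thm}[Restriction theorem]\label{t:main}
Assume \textup{(H)}, and let $v$ be a frame of $\lambda(\mathscr E)$ near $s_0$. Then, under the isomorphism \eqref{ident}, as $s\to s_0$,
\begin{multline}\label{main}
\log\|v(s)\|^2_\ren=\sum_{Q,j}B_2(\alpha_j(s))\log|t(s)|+\log\|v(s_0)\|_\ren^2\\
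+\sum_{Q,j}\big(c(\alpha_j,\beta_j)+c(\alpha_j',\beta_j')\big)+\cE(s_0)-\cE(s)+o(1).
\end{multline}
\end{thm}

We say that the \emph{restriction formula holds} if \eqref{main} is true without the term $\cE(s_0)-\cE(s)$. Thus it holds if and only if $\cE(s)\to\cE(s_0)$.

Our second result gives a simple sufficient condition. Let $d$ denote the depth in the thin part, so that $d=y$ on a punctured disc and $d=\min(-\log|z|,-\log|w|)$ on a neck. Let $\Delta_0=\partial_x^2+\partial_y^2$, and let $\KK=\DD(H^{-1}\overline\DD H)$ be the curvature of the metric with matrix $H$.

\begin{thm}[Curvature criterion]\label{t:curv}
Assume \textup{(H)}, and suppose that $|\Delta_0\phi|+|\KK|\le Cd^{-2}$ on $\{d\ge1\}$, uniformly in $s$. Then the restriction formula holds.
\end{thm}

By the Ahlfors--Schwarz lemma, this bound holds when $g_s$ is hyperbolic and the curvature of $h_s$ is uniformly bounded with respect to $g_s$. This includes flat unitary and Hermitian--Einstein metrics. In Finski's setting the exact condition becomes the following.

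\begin{cor}\label{c:fin}
Let $\mathscr E=\xi\otimes\omega_{X/S}(D)^n$, where $D=\sum\sigma_i$, $n\in\mathbb Z$, and $\xi$ is a vector bundle of rank $r$ with a smooth metric on $X$. Let $h_s$ be induced by this metric and by $g_s$, and suppose that $g_s$ converges as in \textup{(H)}. If $X_{s_0}$ has $k$ nodes, then
\[
\log\|v(s)\|_\ren^2-\frac r6\sum_Q\log|t(s)|\ \longrightarrow\ \log\|v(s_0)\|^2_\ren+kr\,\sgn(1-2n)\log|1-2n|
\]
if and only if the integral of $|\nabla\phi|^2dx\,dy$ over the thin part converges to its value at $s_0$.
\end{cor}

\begin{rem}
a) For $n\le0$, the expression $\|v\|_\ren^{12}\prod|t|^{-r}$ is the norm of \cite[Theorem 1.2]{Fin3}, evaluated on a frame. Finski scales the Laplacian differently and normalizes the torsion by the three-punctured sphere; these conventions only shift the constant attached to a node. His assumptions imply those of Theorem \ref{t:curv}. Indeed, goodness gives the curvature bound, and a bounded Laplacian turns locally uniform convergence into $\mathscr C^1$ convergence.

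b) Some condition in the necks is needed. Take a family as in Corollary \ref{c:fin} which satisfies the bound of Theorem \ref{t:curv}. Put $L=-\log|t|$ and let $f\in\mathscr C_c^\infty(-\frac14,\frac14)$. Adding $f(y-L/2)$ to $\phi$ on a neck preserves continuity and log-log growth, but by \eqref{main} and \eqref{efin} it lowers the limit by $\frac r6(6n^2-6n+1)\int f'^2$. Adding $L^{1/3}f(y/L-\frac12)$ destroys log-log growth, but does not change the limit.

c) Degenerations with smooth metrics were treated by Bismut--Bost \cite{BB} and Bismut \cite{Bis}, and hyperbolic ones by Wolpert \cite{Wol} and Freixas \cite{Fre}. Stan \cite{Stan} and Anghel--Moroianu--Stan \cite{AMS} study the Selberg zeta function of a spin structure which is nontrivial along the pinched geodesics. This is the weight $(\frac12,1)$, and Stan's divergent factor agrees with $B_2(\frac12)=-\frac1{12}$. The trivial spin structure, which they exclude, has the weight $(0,1)$. It has no spectral gap, and it is covered by Theorem \ref{t:main}.

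d) We do not treat models in which $H_\infty$ fails to commute with $\beta$, such as the Hodge metric of a flat bundle with nontrivial unipotent monodromy.
\end{rem}

Our last result compares a surface with cusps with its compactification. Write $\langle\cdot\rangle_R$ for the mean over the circle $y=R$. For a parabolic metric at a cusp $P$, and for smooth metrics on a disc around $P$, we put respectively
\begin{equation}\label{actions}
\begin{aligned}
\cS_P(R)&=-\int_{y>R}\en_\alpha-\sum_j\big(\alpha_j\langle\chi_j\rangle_R-\alpha_j^2R\big),\\
\bS_P(R)&=-\int_{y>R}\overline\en-\sum_j\big(\langle\tfrac12\psi_j+\tfrac13\phi\rangle_R+\tfrac16R\big).
\end{aligned}
\end{equation}
Here $\overline\en$ is $\en_0$ with $\phi$ replaced by the smooth function $\phi+y$. Let
\[
c_*=\tfrac16-4\zeta'(-1)-\tfrac13\log2 .
\]

\begin{thm}[Compact perturbation theorem]\label{t:cp}
Let $h$ be a parabolic metric on a surface with cusps. Let $(\overline g,\overline h)$ be smooth metrics on $(\overline M,E)$ which coincide with $(g,h)$ outside the discs $\{y>R\}$. Then, for $0\ne v\in\lambda(E)$,
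\begin{equation}\label{cp}
\log\frac{\|v\|_\ren^2(g,h)}{\|v\|_Q^2(\overline g,\overline h)}=\sum_{P\in D}\Big(\cS_P(R)-\bS_P(R)-\frac{rc_*}2-\sum_jc(\alpha_j,\beta_j)\Big).
\end{equation}
\end{thm}

\begin{rem}
For the weights $(0,2n)$, $n\le0$, a theorem of this form is due to Finski \cite{Fin1,Fin3}. Riemann--Roch isometries for hyperbolic metrics were obtained through surgery by Freixas--von Pippich \cite{FP} for the trivial bundle, and by Dutour \cite{Dut} for flat unitary bundles on modular curves. Curvature formulas for parabolic bundles are due to Takhtajan--Zograf \cite{TZ} and Albin--Rochon \cite{AR}.

We also use surgery, in the form introduced by Burghelea--Friedlander--Kappeler \cite{BFK}; see \cite{Car,MM,Wen} for noncompact and Dolbeault versions. We combine it with Segal's sewing of determinant lines \cite{Seg}. The constant \eqref{const} is then found by an adiabatic limit on a sphere with two cusps.
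\end{rem}

The paper is arranged as follows. Section 2 defines the Quillen norm and contains the anomaly formulas and the sewing isomorphism. Section 3 proves Theorems \ref{t:main}, \ref{t:curv}, \ref{t:cp} and Corollary \ref{c:fin}.

\medskip\noindent\textbf{Notation.} Isomorphisms of determinant lines are taken up to sign. We write $\nu=(\beta-1)/2$, $\cS_P=\cS_P(0)$ and $\bS_P=\bS_P(0)$.

\section{Parabolic metrics and their determinant lines}

This section prepares the tools. Section \ref{s:quillen} defines the Quillen norm, Section \ref{s:anomaly} describes its dependence on the metrics, and Section \ref{s:sewing} compares the determinant lines of two surfaces with a common part.

\subsection{Regularized heat trace and Quillen norm}\label{s:quillen}

Our $L^2$-norms are given in a holomorphic frame by
\[
\|f\|^2=\frac1{2\pi}\int|f|_h^2e^{2\phi}dx\,dy,\qquad\|\dbar f\|^2=\frac1{2\pi}\int|\DD f|_h^2\,dx\,dy .
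\]
We put $\Box=\dbar^*\dbar$ and $\Box^1=\dbar\,\dbar^*$. On functions, $\Box$ is the Laplace--Beltrami operator. With $|dz/z|=e^{-\phi}$, the Serre pairing $\frac1{2\pi i}\int$ is an isometry.

Suppose that $r=1$ and that $\phi,\psi$ depend only on $y$. Let $\ell$ be the arclength, $d\ell=e^\phi dy$. On sections $F(\ell)e^{-(\psi+\phi)/2}e^{ikx}e$, the operator $\Box$ acts on $F\in L^2(d\ell)$ as
\begin{equation}\label{mode}
\HH_\kappa=(-\partial_\ell+W)(\partial_\ell+W),\qquad W=\kappa e^{-\phi}-\tfrac12\partial_\ell\chi,\qquad\kappa=k+\alpha .
\end{equation}
We call a cusp \emph{exact} if $z=z_P$, $u=0$ and $H_\infty=1$. Then $\ell=\log y$ and $W=\kappa y-\nu$ for each summand. For $\kappa\neq0$ the potential $W^2-W'$ is at least $\frac12\kappa^2y^2-C$. For $\kappa=0$ it equals $\nu^2$. We call the mode \emph{critical} if $\kappa=\nu=0$.

The \emph{regularized heat trace} $\vartheta(\tau)$ is defined by
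\[
\int_{y<R}\tr e^{-\tau\Box}(p,p)\,dA=b(\tau)\log R+\vartheta(\tau)+o(1),\qquad R\to\infty,
\]
where the domain is $M$ with every cusp truncated at height $R$.

We use the following standard estimate. The data on a cusp lift to a horoball and extend periodically to the hyperbolic plane, with bounded geometry. Let $K^0_\tau$ and $K^1_\tau$ be the heat kernels of $\Box$ and $\Box^1$ there. For $\tau\le1$,
\begin{equation}\label{gauss}
K_\tau^q(p,p')=\frac{e^{-\mathsf d^2/4\tau}}{4\pi\tau}\,\mathcal P^q(p,p')+O\big(e^{-\mathsf d^2/5\tau}\big),
\end{equation}
where $\mathsf d$ is the distance and $\mathcal P^q$ is parallel transport. The estimate remains true after applying $\tau\partial_\tau$. By finite propagation speed, the heat kernel of $M$ in the cusp is $\sum_{k\in\mathbb Z}K_\tau^q(p,p'+2\pi k)$, up to an error whose integral over the diagonal is $O(e^{-c/\tau})$.

\begin{lem}\label{l:heat}
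If the cusps are exact, then $\vartheta(\tau)$ exists and grows at most polynomially as $\tau\to\infty$. As $\tau\to0$,
\begin{equation}\label{expansion}
\vartheta(\tau)=b_0\tau^{-1}+b_1\tau^{-1/2}\log\tau+b_2\tau^{-1/2}+b_3+O(\tau^{\delta})
\end{equation}
for some $\delta>0$. Each $b_i$ is the integral of a local density plus terms depending only on the weights.
\end{lem}

\begin{proof}
Let $\Box_D$ be the operator with Dirichlet conditions on a horocycle in each cusp. The resolvents of $\Box$ and $\Box_D$ differ by a trace class operator, see \eqref{krein}. By the Birman--Krein theorem, the heat operators also differ by a trace class operator, of polynomially growing trace; cf.\ \cite{Mul}. The operator $e^{-\tau\Box_D}$ is of trace class on the compact part and on the sum of the modes $\kappa\ne0$. A mode $\kappa=0$ on $\{y>y_0\}$ has the regularized trace
\begin{equation}\label{zeromode}
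-e^{-\nu^2\tau}\big(\tfrac14+(4\pi\tau)^{-1/2}\log y_0\big).
\end{equation}
This proves the first claim.

For small $\tau$, the compact part and the term $k=0$ have the usual local expansions. For one summand, the term $k\ne0$ equals $e^{2\pi ik\alpha}\Phi_\tau(2\pi k/y)$, by invariance under dilations. The sum of these terms, integrated up to height $R$, is
\[
\sum_\pm\int_0^\infty\Phi_\tau(\pm\eta)\sum_{1\le k\le R\eta/2\pi}\frac{e^{\pm2\pi ik\alpha}}k\,d\eta+O(e^{-c/\tau}).
\]
As $R\to\infty$, the inner sum tends to $-\log(1-e^{\pm2\pi i\alpha})$ if $\alpha\notin\mathbb Z$. Otherwise it is $\log(R\eta)+\mathrm{const}+o(1)$, with the same constant for both signs. By \eqref{gauss},
\[
\Phi_\tau(\eta)=(4\pi\tau)^{-1}e^{-\eta^2/4\tau}(1+ic\eta)+O\big(e^{-\mathsf d(\eta)^2/6\tau}\big),\qquad \mathsf d(\eta)=2\operatorname{arcsinh}(|\eta|/2),
\]
with $c$ depending only on $\beta$. Integration gives \eqref{expansion}. There is no term $\log\tau$, because in the case $\alpha\in\mathbb Z$ the odd term $ic\eta$ cancels between the two signs.
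\end{proof}

For $\mu>0$ we put
\[
\log\det(\Box+\mu)=-\frac{\partial}{\partial s}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}e^{-\mu\tau}\vartheta(\tau)\,d\tau .
\]
By \eqref{expansion}, as $\mu\to\infty$ this is a combination of $\mu\log\mu$, $\mu$, $\sqrt\mu\log\mu$, $\sqrt\mu$ and $\log\mu$, plus $o(1)$. In particular there is no constant term.

The \emph{analytic torsion} $T>0$ is defined by $\det(\Box+\mu)\sim T\mu^{\rho}$ as $\mu\to0$, for some $\rho\in\mathbb R$. It exists by Proposition \ref{p:univ} for exact cusps, and then by Proposition \ref{p:anomaly} in general. If there is a spectral gap, $T$ is the usual zeta-regularized determinant.

All holomorphic sections of $\omega_{\overline M}\otimes(E^\natural)^*$ are square integrable, so Serre duality gives $H^1(E^\natural)$ an $L^2$-norm. Let $H^0_{(2)}\subset H^0(E^\natural)$ be the subspace of square integrable sections, with its $L^2$-norm. The quotient vanishes unless there are critical modes. We give it the squared norm $\lim_{R\to\infty}(2\pi\log R)^{-1}\int_{y<R}|f|^2dA$. These norms induce a norm $\|\cdot\|_{L^2}$ on $\lambda(E^\natural)$, and we set $\|\cdot\|_Q=T^{1/2}\|\cdot\|_{L^2}$.

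\subsection{Anomaly formula and local energy}\label{s:anomaly}

We use two results of Bismut--Gillet--Soul\'e \cite{BGS} on compact curves with smooth metrics. First, the Quillen norm is smooth in smooth families. Second, under a variation $\dot\phi$, $\dot h=hu$,
\begin{equation}\label{anomaly}
\big(\log\|v\|_Q^2\big)^{\displaystyle\cdot}=\frac1{4\pi}\int\tr\Big[(\KK+\Delta_0\phi)(u+\dot\phi)-\tfrac13\dot\phi\,\Delta_0\phi\Big]dx\,dy .
\end{equation}
The next lemma expresses Donaldson's functional \cite{Don} through the Gauss decomposition, as is customary for the Wess--Zumino--Witten action.

\begin{lem}\label{l:action}
For a variation with compact support in a chart, the right-hand side of \eqref{anomaly} is the variation of $-\int\en_0$.
\end{lem}

\begin{proof}
Let $A=G^{-1}\DD G$. Its diagonal entries are $-\frac12\DD\psi_j$. Write $\dot G=GN$, so that $N_{jj}=-\frac12\dot\psi_j$. In the frame $eG$ we have
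\[
u=-N-N^*,\qquad\dot A=\DD N+[A,N],\qquad\KK=-\DD A^*-\overline\DD A-[A,A^*].
\]
Integrating by parts, and using that $A$ and $N$ are triangular, we get
\[
\Big(\int|A|^2\Big)^{\displaystyle\cdot}=2\operatorname{Re}\int\tr\big[(\KK+\overline\DD A)N\big]=-\int\tr(\KK u)-\frac14\Big(\int\sum|\nabla\psi_j|^2\Big)^{\displaystyle\cdot}.
\]
Since $|A|^2=|\Theta|^2+\frac14\sum|\nabla\psi_j|^2$, this gives
\begin{equation}\label{don}
\Big(\int\sum|\nabla\psi_j|^2+2|\Theta|^2\Big)^{\displaystyle\cdot}=-2\int\tr(\KK u).
\end{equation}
The terms containing $\phi$ are handled by Green's formula and $\tr\KK=\Delta_0\sum\psi_j$.
\end{proof}

Expanding the squares in \eqref{energy} shows that both functionals in \eqref{actions} satisfy
\begin{equation}\label{cut}
\cS_P(R)-\cS_P(R')=-\int_{R<y<R'}\en_0,\qquad\bS_P(R)-\bS_P(R')=-\int_{R<y<R'}\en_0 .
\end{equation}
The density $\overline\en$ is $\en_0$ formed with the coordinate $z$ in place of $x+iy$. So, by Lemma \ref{l:action}, for smooth metrics on a compact curve with marked unit discs, the quantity
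\begin{equation}\label{core}
\cN(v)=\log\|v\|_Q^2-\sum_P\bS_P
\end{equation}
depends only on the metrics outside the discs. Similarly, the validity of \eqref{cp} does not depend on $R$, $\overline g$ or $\overline h$.

\begin{prop}\label{p:anomaly}
Let $h^0$ have exact cusps and a well-defined torsion. Let $h=h^0e^u$ be parabolic, with $u$ supported in the cusps and $O(y^{-\delta})$ together with its covariant derivatives. Then \eqref{expansion} holds for $h$, its torsion exists, and $\log\|v\|_Q^2-\sum_P\cS_P(R)$ is the same for $h$ and $h^0$, provided that $u$ is supported in $\{y>R\}$.
\end{prop}

\begin{proof}
We may assume $\delta<1$. Consider $h^0e^{bu}$ for $0\le b\le1$. On the fixed space $L^2(h^0)$, the operator $\dbar$ becomes $D_b=e^{bu/2}\dbar e^{-bu/2}$. The derivative $\dot D_b$ is a bundle map of size $O(y^{-\delta})$, and $\dot\Box=D_b^*uD_b-\frac12(u\Box+\Box u)$.

For fixed $\tau$, the heat kernels are $O(y)$ on the diagonal and have Gaussian decay off it. Hence both factors in
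\[
y^{-\delta}e^{-\tau\Box}=\big(y^{-\delta}e^{-\tau\Box/2}y^{\delta/2}\big)\big(y^{-\delta/2}e^{-\tau\Box/2}\big)
\]
are Hilbert--Schmidt. The same holds for $\Box^1$, and with $D_b$ or $D_b^*$ inserted. By Duhamel's formula, the variation of $e^{-\tau\Box}$ is of trace class, and
\[
\dot\vartheta(\tau)=-\tau\,\Xi'(\tau),\qquad\Xi(\tau)=\Tr(ue^{-\tau\Box})-\Tr(ue^{-\tau\Box^1}).
\]

Let $\tau\to0$. By the local index theorem, the term $k=0$ of the sum over translates contributes
\[
\Xi(0):=-\frac1{4\pi}\int\tr\big[u(\KK+\Delta_0\phi)\big]dx\,dy
\]
with an error $O(\tau)$. Trivialize $(0,1)$-forms by a translation invariant unit form. Then $\mathcal P^0-\mathcal P^1=O(\mathsf d)$, so $|K^0_\tau-K_\tau^1|\le C\tau^{-1/2}e^{-\mathsf d^2/6\tau}$ by \eqref{gauss}. The terms $k\neq0$ are therefore bounded by
\[
C\sum_{k\ge1}k^{-1-\delta}\,\tau^{-1/2}\int_0^\infty\eta^\delta e^{-\mathsf d(\eta)^2/6\tau}d\eta=O(\tau^{\delta/2}).
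\]
The same bound holds for $\tau\Xi'$. This proves \eqref{expansion}, and gives
\[
\partial_b\log\det(\Box+\mu)=-\Xi(0)+\mu\int_0^\infty e^{-\mu\tau}\Xi(\tau)\,d\tau .
\]

Let $\tau\to\infty$. The operator $ue^{-\Box}$ is of trace class, and $e^{-\tau\Box}$ converges strongly to the projection onto the kernel. So $\Xi(\tau)$ is bounded uniformly in $b$, and it tends to the supertrace of $u$ on the $L^2$-kernels. No spectral gap is needed here. This supertrace equals $-\partial_b\log\|v\|^2_{L^2}$, because the norm on $H^0/H^0_{(2)}$ does not depend on $b$.

Integrating in $b$ and letting $\mu\to0$, we see that $T$ exists and that $\partial_b\log\|v\|_Q^2=-\Xi(0)$. By Lemma \ref{l:action} and \eqref{cut}, this is also $\partial_b\sum\cS_P(R)$. The boundary terms at infinity vanish since $u\to0$.
\end{proof}

\subsection{Fillings and the sewing isomorphism}\label{s:sewing}

For a Fredholm operator $B$ between Hilbert spaces, let $\Det B=(\det\ker B)^{-1}\otimes\det\operatorname{coker}B$, with its induced norm $|\cdot|$. We recall from \cite{Qui,Seg} that if $B-B'$ is of trace class, there is a canonical isomorphism $\iota:\Det B\to\Det B'$. It is continuous in families for which $B$ is continuous in norm and $B-B'$ in trace norm. For invertible operators, $\iota(1)=\det(BB'^{-1})\cdot1$. If $\Pi,\Pi'$ are the projections onto the kernels, then
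\begin{equation}\label{detnorm}
|\iota v|^2=\det\big((B^*B+\Pi)(B'^*B'+\Pi')^{-1}\big)\,|v|^2 .
\end{equation}
Indeed, adding zero blocks makes the index zero. The identity is clear for invertible operators, which are then dense, and it extends by Quillen's continuity argument with spectral cuts.

A \emph{core} $M_0$ is a compact Riemann surface with boundary $\Gamma$, together with a bundle $E$, and with a coordinate and a frame near each boundary circle. Closed components play no role below, and we discard them. A \emph{filling} $C$ closes up $\Gamma$ by discs, and by necks glued according to \eqref{module}. On a disc, the bundle is generated by the $e_j$, some of which may be replaced by $ze_j$.

Let $\cH=H^{1/2}(\Gamma,E)$, and let $\cW\subset\cH$ be the space of boundary values of holomorphic sections on $M_0$. Let $(\omega_i)$ be the forms $z^kdz\otimes e_j^*$, $k\ge0$, built from the generators on $C$. On a neck we also include the forms $w^kdw\otimes e_j'^*$. Put
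\[
p_Cf=\Big(\frac1{2\pi i}\int_\Gamma\langle f,\omega_i\rangle\Big)_i ,
\]
with values in the space of sequences with the $H^{1/2}$-norm. For a disc, $p_Cf$ lists the negative Laurent coefficients of $f$. For one summand on a neck, with boundary values $\sum f_kz^ke$ and $\sum f_k'w^ke'$, we have up to signs
\begin{equation}\label{pneck}
p_C(f,f')=\big(f_{-k-1}-a't^kf_k',\ f'_{-k-1}-at^kf_k\big)_{k\ge0}.
\end{equation}
This formula also makes sense for $t=0$.

In all cases $p_C$ is onto, and its kernel consists of the boundary values of holomorphic sections on $C$. By the Mayer--Vietoris sequence, $\Det(p_C|_{\cW})$ is the line $\lambda(E)$ of $M_0\cup C$.

For two fillings, the index sets differ by a finite set. We add zero components to make them equal, and trivialize the added cokernels by the standard basis. Then $p_C-p_{C'}$ is of trace class, and we obtain the \emph{sewing isomorphism}
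\[
\iota:\lambda(M_0\cup C)\longrightarrow\lambda(M_0\cup C').
\]
When $e_j$ is replaced by $ze_j$, one component changes from $0$ to $f_0$. In that case $\iota$ is the isomorphism given by the exact sequence, with $e_j$ as a basis of the quotient. In the same way, for a neck with $t=0$ compared with two discs, \eqref{pneck} shows that $\iota$ is \eqref{ident}.

\section{The Quillen metric near a singular fiber}

We now prove the results of Section 1. In Section \ref{s:proofs} we deduce Theorems \ref{t:main}, \ref{t:curv} and Corollary \ref{c:fin} from Theorem \ref{t:cp} and an exact formula for a neck. In Section \ref{s:univ} we prove that exchanging two fillings multiplies the Quillen norm by a universal factor, and we obtain the neck formula. In Section \ref{s:const} we compute the factor for a cusp.

\subsection{Boundary values, proof of Theorems \ref{t:main}, \ref{t:curv}}\label{s:proofs}

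On a neck with $t\ne0$, take $\alpha_j=\log|a_j|/\log|t|$ and $\alpha_j'=1-\alpha_j$. By \eqref{module}, the functions $\chi_j$ and the density \eqref{energy} are the same for $(z,e,\alpha)$ as for $(w,e',\alpha')$. Put
\[
\cS_Q=-\int_{\rm neck}\en_\alpha-\sum_j\big(\alpha_j\langle\chi_j\rangle_{|z|=1}+\alpha_j'\langle\chi_j\rangle_{|w|=1}\big).
\]

\begin{prop}\label{p:neck}
Let a smooth compact curve with smooth metrics contain necks as above. Let $\cN$ be the quantity \eqref{core} for the curve in which each neck is replaced by two discs. Then
\[
\log\|v\|_Q^2=\cN(\iota v)+\sum_Q\Big(\cS_Q-rc_*+\sum_jB_2(\alpha_j)\log|t|\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first show that $\cN$ passes to the limit, and then compare two exact formulas. The core is the complement of the thin part.

\textbf{Step 1.} We claim that $\iota_s:\lambda(\mathscr E_s)\to\lambda(E_s)$ is continuous at $s_0$. Choose a relative effective divisor $A$ in the interior of the core such that $H^1(\mathscr E_s(A))=H^1(E_s(A))=0$ for $s$ near $s_0$. Then
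\[
\lambda(\mathscr E)=(\det\pi_*\mathscr E(A))^{-1}\otimes\det\pi_*(\mathscr E(A)|_A).
\]
The analogous formula for $E$ has the same last factor.

Let $\cW_s(A)$ be the space of boundary values of sections of $E_s(A)$ on the core. It is spanned by $H^0(E_s(A))$ and the sections $\eta f-\dbar_s^{-1}(f\dbar\eta)$. Here $f$ is a series of negative powers, $\eta$ is a cut-off function equal to $1$ near $\Gamma$, and $\dbar_s^{-1}$ is a continuous family of right inverses on $Y_s$. Hence the spaces $\cW_s(A)$ form a continuous Hilbert bundle.

On this bundle, the maps $p_C$ for the necks and for the discs are continuous surjections, with kernels $H^0(\mathscr E_s(A))$ and $H^0(E_s(A))$. By \eqref{pneck}, their difference is continuous in trace norm. This proves the claim.

\textbf{Step 2.} Let $\cN_s$ be the quantity \eqref{core} for $Y_s$, with all the unit discs marked. By (H), we can extend $(g_s,h_s)$ from the core to smooth metrics on $Y_s$ which converge in $\mathscr C^1$. We compare them with a fixed smooth family of metrics by \eqref{anomaly}. After an integration by parts, this formula involves only first derivatives of the difference of the metrics. By Step 1 and the continuity of the Quillen norm in smooth families,
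\begin{equation}\label{Nconv}
\cN_s(\iota_sv(s))\longrightarrow\cN_{s_0}(v(s_0)).
\end{equation}

\textbf{Step 3.} Write $c_P=rc_*/2+\sum_jc(\alpha_j,\beta_j)$ for a cusp $P$. Theorem \ref{t:cp} on $X_s$, followed by Proposition \ref{p:neck}, gives
\begin{multline*}
\log\|v(s)\|_\ren^2=\cN_s(\iota_sv(s))+\sum_{i}(\cS_{\sigma_i}-c_{\sigma_i})\\
+\sum_Q\Big(\cS_Q-rc_*+\sum_jB_2(\alpha_j(s))\log|t(s)|\Big).
\end{multline*}
Let $P,P'$ be the points over $Q$. Theorem \ref{t:cp} on $Y_{s_0}$ gives
\[
\log\|v(s_0)\|_\ren^2=\cN_{s_0}(v(s_0))+\sum_i(\cS_{\sigma_i}-c_{\sigma_i})+\sum_Q(\cS_P+\cS_{P'}-c_P-c_{P'}).
\]
We subtract the second identity from the first. The means over the unit circles converge by (H), and the integrals add up to $\cE(s_0)-\cE(s)$. With \eqref{Nconv}, this proves \eqref{main}.
\end{proof}

By (H), the integral of \eqref{energy} over $\{d\le R\}$ converges for every $R$. So the restriction formula holds if and only if
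\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{s\to s_0}\Big|\int_{d>R}\en_{\alpha(s)}\Big|=0 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:fin}]
Use a holomorphic frame of $\xi$ tensored with $(dz/z)^n$. The metric of $\xi$ contributes $O(e^{-d})$ to $\nabla\psi_j$ and to $\Theta$, so $\nabla\chi_j=(1-2n)\nabla\phi+O(e^{-d})$. Therefore
\begin{equation}\label{efin}
\en_0=\Big(\frac{r(6n^2-6n+1)}{12\pi}|\nabla\phi|^2+O\big(e^{-d}(1+|\nabla\phi|^2)\big)\Big)dx\,dy .
\end{equation}
The coefficient is nonzero for every integer $n$. Thus \eqref{tight} is equivalent to the same condition for $|\nabla\phi|^2dx\,dy$. At each node the weights are $(0,2n)$ and $(1,2n)$, and \eqref{const} gives the constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:curv}]
We write $\alpha$ for $\alpha(s)$, and put
\[
I_R(h)=\int_{d>R}\Big(\sum_j|\nabla(\psi_j+2\alpha_jy)|^2+2|\Theta|^2\Big)dx\,dy .
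\]
We show that $\limsup_sI_R(h_s)=O(R^{-1}\log^2R)$. The same argument applies to $e^\phi$, regarded as a metric of rank one with $\alpha=0$. Together, the two bounds give \eqref{tight}.

Let $h^\flat$ be the flat metric with matrix $|z|^{2\alpha}$. On a neck, its matrix in the frame $e'$ is $|w|^{2\alpha'}$. Let $F$ be either $\log\tr((h^\flat)^{-1}h_s)$ or $\log\tr(h_s^{-1}h^\flat)$. Then $\Delta_0F\ge-|\KK|$, see \cite[Lemma 3.1]{Sim}. The function $F$ is uniformly bounded on $\{d=1\}$, and for each $s$ it is $O(\log y)$ at the marked points. On a punctured disc we compare $F$ with a multiple of $\log y$. On a neck of length $L$ we compare it with a multiple of $\log(\frac L\pi\sin\frac{\pi y}L)$. By the maximum principle, the pointwise distance between $h_s$ and $h^\flat$ is $O(\log(2+d))$, uniformly in $s$.

Any parabolic metric can be joined to $h^\flat$ over $R\le y\le2R$. To do so, we first cut off $u$, and then cut off $\beta\log y+\log H_\infty$, both on the scale $R$. The interpolation has energy $O(R^{-1}\log^2R)$, curvature $O(R^{-2}\log R)$, and distance $O(\log R)$ from $h^\flat$. We apply this to $h_{s_0}$, and transfer the result to nearby $s$ by $\mathscr C^1$ convergence. We get metrics $h^\sharp$ which equal $h_s$ near $\{d=R\}$ and $h^\flat$ on $\{d\ge2R\}$, with $\limsup_sI_R(h^\sharp)=O(R^{-1}\log^2R)$.

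Write $h_s=h^\sharp e^U$, so that $|U|=O(\log d)$. On a neck, $U$ has compact support. By \eqref{don}, the derivative of $b\mapsto I_R(h^\sharp e^{bU})$ is $-2\int\tr(\KK_bU)$. This function is convex \cite{Don}, since its second derivative is $2\int|\DD U|^2$. Evaluating the derivative at $b=1$, we obtain
\[
I_R(h_s)\le I_R(h^\sharp)+2\int_{d>R}|U||\KK|\le I_R(h^\sharp)+CR^{-1}\log R .
\]
On a punctured disc, we first join $h_s$ itself to $h^\flat$ over $R'\le y\le2R'$, so that $U$ has compact support. For fixed $s$, this adds $O(R'^{-1}\log^2R')$ to the bound, and we let $R'\to\infty$.
\end{proof}

\subsection{Universality in gluing, proof of Proposition \ref{p:neck}}\label{s:univ}

In this section a filling carries metrics which are rotation invariant and diagonal. A disc is either smooth or an exact cusp, and in the second case its bundle is $E^\natural$. The metrics on the core are arbitrary, provided that they join smoothly with those of the filling.

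\begin{prop}\label{p:univ}
The torsion of $M_0\cup C$ exists. If the metrics of two fillings $C,C'$ agree on a collar of $\Gamma$, then $\|v\|_Q/\|\iota v\|_Q$ does not depend on the core.
\end{prop}

\begin{proof}
We compare the determinants of $\Box+\mu$ through Dirichlet-to-Neumann operators, and then let $\mu\to0$.

\textbf{Step 1.} For $\mu>0$ and $f\in\cH$, let $Kf$ be the $L^2$ solution of $(\Box+\mu)Kf=0$ off $\Gamma$ with boundary value $f$. It minimizes $\|\dbar\cdot\|^2+\mu\|\cdot\|^2$ among the extensions of $f$. The minimum defines a bounded positive invertible operator $\cR_C(\mu)=N_{M_0}(\mu)+N_C(\mu)$ on $\cH$, which increases with $\mu$. Since $\Gamma$ has dimension one, $K$ is Hilbert--Schmidt. Krein's formula reads
\begin{equation}\label{krein}
(\Box+\mu)^{-1}-(\Box_D+\mu)^{-1}=K\cR_C^{-1}K^*,\qquad\partial_\mu\cR_C=K^*K .
\end{equation}

The Dirichlet operator $\Box_D$ has no kernel, by unique continuation. Apart from the critical modes, its essential spectrum is bounded away from zero, by \eqref{mode}. So $K$ and $\cR_C$ are analytic at $\mu=0$, apart from the critical modes. On a critical mode with boundary value $f_0$ at $y=y_0$, we have $Kf=f_0(y/y_0)^{-\sqrt\mu}$ and $N_C(f)=\sqrt\mu\,|f_0|^2$.

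Let $\eta$ be supported in the common collar and equal to $1$ near $\Gamma$. Testing the equation for each filling against $\eta$ times the solution for the other one gives
\[
(N_C-N_{C'})(f,f')=\langle\dbar K_Cf,(\dbar\eta)K_{C'}f'\rangle-\langle(\dbar\eta)K_Cf,\dbar K_{C'}f'\rangle .
\]
In $L^2$ of the collar, $Kf$ is $O((1+\mu)\|f\|)$ for all $\mu\ge0$. By interior elliptic estimates, on the support of $d\eta$ it is $O((1+\mu)^{-k}\|f\|)$ in $\mathscr C^k$, for every $k$. Hence $N_C-N_{C'}$ is of trace class, is continuous on $[0,\infty)$ in trace norm, and tends to $0$ as $\mu\to\infty$.

\textbf{Step 2.} Define $Z(\mu)$ by
\begin{equation}\label{Z}
\frac{\det(\Box_C+\mu)}{\det(\Box_{C'}+\mu)}=Z(\mu)\,\det(\cR_C\cR_{C'}^{-1}).
\end{equation}
Take a second core, and let $\widetilde\vartheta$ be the alternating sum of the four regularized heat traces. By Lemma \ref{l:heat}, $\widetilde\vartheta(\tau)=O(\tau^\delta)$. So the alternating sum of the four log-determinants is $-\int e^{-\mu\tau}\widetilde\vartheta\,d\tau/\tau$, which tends to $0$ as $\mu\to\infty$.

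The Dirichlet traces cancel in $\widetilde\vartheta$. By \eqref{krein} and Krein's trace formula, the derivative of this alternating sum equals that of the difference of the two functions $\log\det(\cR_C\cR_{C'}^{-1})$. By Step 1, these two functions also tend to $0$ as $\mu\to\infty$. Thus $Z(\mu)$ does not depend on the core.

By the same formulas, $-\partial_\mu^2\log Z$ is the Laplace transform of $\tau$ times the difference of the Dirichlet traces of $C$ and $C'$. For large $\tau$ these traces decay exponentially, except that each critical mode contributes $-\frac14+O(\tau^{-1/2})$, by \eqref{zeromode}. Integrating twice, we get $Z(\mu)\sim Z_0\mu^{\rho_0}$ as $\mu\to0$, for some $Z_0>0$ and $\rho_0$.

\textbf{Step 3.} On each of $M_0$ and $C$, choose an orthonormal basis of the $L^2$ holomorphic sections of $\omega\otimes E^*$. On $C$ we take $\omega_i/\|\omega_i\|_C$. Let $B_Cf$ be the sequence of the pairings $\frac1{2\pi i}\int_\Gamma$ of $f$ with both bases.

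By Stokes' formula, $B_Cf$ lists the components of $\dbar\tilde f$ orthogonal to the image of $\dbar$ with Dirichlet conditions, for any compactly supported extension $\tilde f$ of $f$. Hence $\cR_C(0)=B_C^*B_C$. The kernel of $B_C$ is $H^0$, and its cokernel is $H^1$ with the $L^2$-norm.

The $M_0$-component of $B_C$ is onto and has kernel $\cW$. So $\Det B_C=\Det(p_C|_\cW)$. The ratios $\|\omega_i\|_C/\|\omega_i\|_{C'}$ tend to $1$ exponentially fast, because the collars agree. Thus $B_C-B_{C'}$ is of trace class. The corresponding isomorphism of determinant lines is the sewing isomorphism times a convergent product of these ratios, which does not depend on the core.

Let $\Pi$ project onto $\ker B_C$. Then $\det(\cR_C(\cR_C+\Pi)^{-1})=\det(\Sigma(1+\Sigma)^{-1})$, where $\Sigma(\mu)$ is the Schur complement of $\cR_C(\mu)$ on $\ker B_C$. By Step 1,
\[
\cR_C(\mu)=\cR_C(0)+\sqrt\mu\,J+\mu J'+O(\mu^2).
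\]
Here $J(f)=\sum|f_0|^2$, summed over the critical modes, and $J'$ is the $L^2$-form on the remaining modes and on the core. Hence $\Sigma=\sqrt\mu\,J+O(\mu)$ on $\ker B_C$. On $\ker J\cap\ker B_C=H^0_{(2)}$ we have $\Sigma=\mu J'+O(\mu^{3/2})$.

On $H^0/H^0_{(2)}$, the form $J$ is the squared norm defined in Section \ref{s:quillen}. Therefore $\det\Sigma$ is asymptotic to a power of $\mu$ times $|v|^2/\|v\|_{L^2}^2$. Also, $\det((\cR_C+\Pi)(\cR_{C'}+\Pi')^{-1})$ is continuous at $\mu=0$, where its value is given by \eqref{detnorm}. We conclude that
\[
\det(\cR_C\cR_{C'}^{-1})\sim Z_1\,\mu^{\rho_1}\,\|\iota v\|_{L^2}^2\big/\|v\|_{L^2}^2,
\]
with $Z_1>0$ independent of the core.

Taking for $C'$ a compact filling, we see from \eqref{Z} that the torsion exists. In general, \eqref{Z} gives $\|v\|_Q^2=Z_0Z_1\|\iota v\|_Q^2$.
\end{proof}

The universal factors can now be read off from examples.

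\begin{lem}\label{l:sphere}
a) On $\mathbb P^1$, take $w=1/z$ and mark the two unit discs. For the line bundle with $e'=e$ we have $\cN(e^{-1})=c_*$. For the line bundle with $e'=we$ we have $\cN(1)=c_*+\langle\psi+\phi\rangle_0$.

b) On any curve, replacing $e_j$ by $ze_j$ at $P$ adds $\langle\psi_j+\phi\rangle_0$ to $\cN$. In particular, $\cN+\cS_P$ is unchanged when $\alpha_j$ is replaced by $\alpha_j+1$ in this way.
\end{lem}

\begin{proof}
Replacing $\psi_j$ by $\psi_j-2y$ changes $-\int_{0<y<R}\en_0$ by $\langle\psi_j+\phi\rangle_R-\langle\psi_j+\phi\rangle_0-R$. So, by Lemma \ref{l:action} and \eqref{cut}, the validity of each identity is independent of the metrics.

For a), take the round metric, so that $\varphi:=\phi+y=\log\frac2{1+|z|^2}$. This function vanishes on $|z|=1$, and $\int_{|z|<1}|\nabla\varphi|^2=2\pi(2\log2-1)$. For the trivial bundle with $\psi=0$,
\[
\log T=\tfrac12-4\zeta'(-1)\ \text{(see \cite{Var})},\qquad\|e\|^2=2,\qquad\bS_P=-\tfrac16(2\log2-1).
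\]
The second bundle is $\omega^{1/2}$, and we take $\psi=-\varphi$. The eigenvalues are $k^2$, $k\ge1$, with multiplicity $2k$. Thus $\log T=-4\zeta'(-1)$, and $\bS_P=\frac1{12}(2\log2-1)$. In both cases $\cN=c_*$.

For b), we may take metrics which are rotation invariant and diagonal near the disc. By Proposition \ref{p:univ}, we may then take for the core a disc with a split bundle, and the claim follows from a). Finally, $\chi_j$ is unchanged by the replacement, so $\cS_P$ decreases by $\langle\chi_j\rangle_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:neck}]
The difference of the two sides does not depend on the metrics. For variations inside the core or inside a neck, this follows from \eqref{anomaly} and Lemma \ref{l:action}. A variation near $\Gamma$ can be made on both curves at once. It changes the two Quillen norms equally, and by \eqref{cut} it changes $\cS_Q$ and $\bS_P+\bS_{P'}$ equally.

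So we may assume that $\phi=\chi_j=0$ and $\Theta=0$ near the necks. Then $\cS_Q=0$. By Proposition \ref{p:univ}, it suffices to treat one neck and one line bundle, with a flat annulus as the core. The result does not depend on the length of the annulus, and we let this length tend to $0$. In the limit, the two circles are glued by $w=1/z$ and $e'=\theta we$, where we choose a generic $\theta$ with $|\theta|=1$.

The bundle on the resulting torus is flat and nontrivial. By the formula of Ray--Singer \cite{RS},
\[
\|1\|_Q^2=|t|^{B_2(\alpha)}|\Psi|^2,\qquad\Psi=\prod_{k\ge0}(1-a'\theta^{-1}t^k)(1-a\theta t^k).
\]
The space $\cW$ is given by $f'_{-k-1}=\theta^{-1}f_k$, $k\in\mathbb Z$. So \eqref{pneck} gives $\iota(1)=\Psi\cdot1$. By Lemma \ref{l:sphere}a), $\cN(\iota1)=c_*+\log|\Psi|^2$, and the formula follows.
\end{proof}

\subsection{The constant of a cusp, proof of Theorem \ref{t:cp}}\label{s:const}

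We first prove \eqref{cp} with an unknown function $\tilde c(\alpha,\beta)$ in place of $c$. We then compute $\tilde c$ on a sphere with two cusps.

\textbf{Step 1. Reduction to exact cusps.} By Lemma \ref{l:sphere}b), we may assume that $E=E^\natural$. We check that the validity of \eqref{cp} does not depend on the coordinate.

If $z$ is multiplied by a constant $\gamma$, then $\|dz\|_W$ is multiplied by $|\gamma|$ and $H_\infty$ by $|\gamma|^{-2\alpha}$. Both sides of \eqref{cp} change by $\sum_j(\alpha_j^2-\frac16)\log|\gamma|$.

Suppose next that $z$ is multiplied by $1+O(z)$. The left-hand side does not change. By \eqref{cut}, the right-hand side is a limit, as $R'\to\infty$, of an integral over $\{y<R'\}$ plus means over $\{y=R'\}$. The integrand is the difference of the densities $\en_0$ of the two pairs of metrics. The function $\phi$ of both pairs changes by the same harmonic function, which is $O(|z|)$. The differences of the functions $\phi,\psi_j$ of the two pairs are $O(y)$, and they vanish outside a small disc. By Green's formula, the integral changes by $O(R'e^{-R'})$. The displacement of the circle and the change of the means are also exponentially small.

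Similarly, let $N$ be a constant upper triangular matrix commuting with $\alpha$ and $\beta$. Replacing $e$ by $eN$ changes both sides by $\sum_j(1-2\alpha_j)\log|N_{jj}|$.

So we may take $z=z_P$ and $H_\infty=1$. By Proposition \ref{p:anomaly}, we may also take $u=0$ near the cusps. We cut at a large height and apply Proposition \ref{p:univ} to the exact cusps and to smooth discs. Here $\iota$ is the identity. It follows that the difference of the two sides of \eqref{cp} depends only on the weights. Taking a disjoint union of discs with split bundles as the core, we see that this difference is additive over the cusps and the summands. Thus \eqref{cp} holds with some function $\tilde c$, and $\tilde c(0,\beta)=\tilde c(1,\beta)$.

For $0<\alpha<1$, apply this to a line bundle $E$ on a surface with one exact cusp, and to $\omega_{\overline M}\otimes E^*$ with the frame $dz\otimes e^*$. The second bundle has weights $(1-\alpha,2-\beta)$. The spectra are discrete, and the two Quillen norms agree by Serre duality. Passing to the dual bundle changes the sign of $\chi$, and adds $\langle\psi+\phi+y\rangle_R$ to both $\cS_P(R)$ and $\bS_P(R)$. Hence
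\begin{equation}\label{serre}
\tilde c(\alpha,\beta)=\tilde c(1-\alpha,2-\beta).
\end{equation}

\textbf{Step 2. A sphere with two cusps.} Choose smooth functions $\sigma>0$ and $\chi^1$ on $\mathbb R$ such that $\sigma(y)=|y|$ and $\chi^1(y)=2\nu_\pm\log|y|$ for $\pm y\ge1$. For small $\epsilon>0$, define metrics on $\mathbb C^*$ and on a line bundle with frame $e$ by
\[
e^{-\phi}=\sigma(\epsilon y)/\epsilon,\qquad\chi=\chi^1(\epsilon y),\qquad\psi=\chi-\phi-2\alpha y .
\]
We take $w=1/z$. If $0<\alpha<1$, we take $e'=we$ and $\alpha'=1-\alpha$. If $\alpha=0$, we take $e'=e$, $\alpha'=0$ and $\nu_+=\nu_-$.

Both $z$ and $w$ have Wolpert norm one. The two cusps have $\beta_\pm=2\nu_\pm+1$ and $H_\infty=\epsilon^{2\nu_\pm}$. The total energy is $O(\epsilon)$. Let $v=1$ in the first case and $v=e^{-1}$ in the second. Step 1 and Lemma \ref{l:sphere}a) give
\begin{equation}\label{model}
\log\|v\|_\ren^2=-\tilde c(\alpha,\beta_+)-\tilde c(\alpha',\beta_-)+O(\epsilon).
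\end{equation}

\textbf{Step 3. The modes $\kappa\neq0$.} As functions of the arclength $\ell$, both $\sigma=\sigma(\epsilon y)$ and $\chi$ are independent of $\epsilon$. Put
\[
X=|\kappa|\sigma/\epsilon,\qquad\gamma=-\tfrac12\sgn(\kappa)\,\partial_\ell\chi,\qquad p=\sqrt{\mu+X^2}.
\]
After the reflection $\ell\mapsto-\ell$ when $\kappa<0$, the operator \eqref{mode} has $W=X+\gamma$. The function $X$ is uniformly large, $|X'|+|X''|\le CX$, and $\gamma,\gamma'$ are bounded. We claim that, uniformly in $\kappa$, $\mu\ge0$ and $\epsilon$,
\begin{equation}\label{wkb}
\log\det(1+\mu\HH_\kappa^{-1})=\int(1+\gamma\partial_X)(p-X)\,d\ell+O\Big(\int\mu p^{-3}d\ell\Big).
\end{equation}

A function $f=\exp(-\int(W+\varrho))$ solves $(\HH_\kappa+\mu)f=0$ if and only if
\begin{equation}\label{riccati}
\varrho^2+2W\varrho-\varrho'-\mu=0 .
\end{equation}
Put $\varrho_0=p-X$ and $\varrho_1=(\varrho_0'-2\gamma\varrho_0)/2p$. Then $|\varrho_1|+|\varrho_1'|\le C\mu p^{-2}$. At $\varrho_0+\varrho_1$, the left-hand side of \eqref{riccati} equals $\varrho_1^2+2\gamma\varrho_1-\varrho_1'=O(\mu p^{-2})$.

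Fix a large constant $C_1$, and then take $\epsilon$ small. The left-hand side of \eqref{riccati} has the sign $\pm$ at $\varrho_0+\varrho_1\pm C_1\mu p^{-3}$. So the region between these two functions is invariant under the flow towards decreasing $\ell$, and it contains a global solution $\varrho$. This solution gives the function $f$ which decays at $+\infty$.

Differentiating \eqref{riccati} gives $\partial_\mu\varrho=f^{-2}\int_\ell^\infty f^2$. The Green function on the diagonal is $f^2\int_{-\infty}^\ell f^{-2}$. By Fubini's theorem, $\int\partial_\mu\varrho\,d\ell=\Tr(\HH_\kappa+\mu)^{-1}$, so the left-hand side of \eqref{wkb} equals $\int\varrho\,d\ell$. Finally, $\varrho_0'/2p$ is the derivative of a function of $X$ which has a limit as $X\to\infty$, so its integral vanishes. This proves \eqref{wkb}.

We have $\sum_{\kappa\ne0}\mu p^{-3}\le C\epsilon/\sigma$ and $\int d\ell/\sigma<\infty$. So the errors in \eqref{wkb} add up to $O(\epsilon)$, uniformly in $\mu$. Dividing \eqref{wkb} by $\mu$ and letting $\mu\to0$ gives a formula for $\Tr\HH_\kappa^{-1}$ with errors summable over $\kappa$.

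Let $\Box'$ be the restriction of $\Box$ to the modes $\kappa\neq0$. Up to a linear function of $\mu$ vanishing at $0$, the difference $\log\det(\Box'+\mu)-\log\det\Box'$ is the sum over $\kappa$ of $\log\det(1+\mu\HH_\kappa^{-1})-\mu\Tr\HH_\kappa^{-1}$. We insert the Mellin representation
\[
p-X-\frac\mu{2X}=\frac1{2\pi i}\int_{\operatorname{Re}s=3/2}\frac{\pi\mu^s}{s\sin\pi s}\,\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(s)}\,X^{1-2s}\,ds .
\]
For some constant $b$, this gives
\begin{equation}\label{mellin}
\log\det(\Box'+\mu)-\log\det\Box'=\frac1{2\pi i}\int_{\operatorname{Re}s=3/2}\frac{\pi\mu^s}{s\sin\pi s}\,\zeta_0(s)\,ds+b\mu+O(\epsilon),
\end{equation}
where
\[
\zeta_0(s)=\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(s)}\sum_{\kappa\ne0}\int\big(X^{1-2s}+(1-2s)\gamma X^{-2s}\big)d\ell .
\]
The function $\zeta_0$ is built from Hurwitz zeta functions and elementary integrals. It is meromorphic, with polynomial growth in vertical strips.

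We shift the contour past $s=0$. The constant term of the integral as $\mu\to\infty$ is then $\zeta_0'(0)$. The expansion of $\log\det(\Box'+\mu)$ has no constant term. Since the error in \eqref{mellin} is uniformly bounded, the unbounded terms on the two sides agree, and
\[
\log\det\Box'=-\zeta_0'(0)+O(\epsilon).
\]

Near $s=0$, the analytic continuations of the two integrals are
\[
\int\sigma^{1-2s}d\ell=2+\frac2{2s-1}+O(s)=O(s),\qquad\int\sigma^{-2s}d\chi=\frac{\nu_+-\nu_-}s+O(s).
\]
In the second formula we used $\chi^1(\pm1)=0$. Therefore
\[
\zeta_0(s)=\frac{\nu_+-\nu_-}2\cdot\frac{\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s+1)}\,\epsilon^{2s}\sum_{\kappa\ne0}\sgn(\kappa)|\kappa|^{-2s}+O(s^2).
\]
For $\alpha=0$ we get $\log\det\Box'=O(\epsilon)$. For $0<\alpha<1$, Lerch's formula gives
\begin{equation}\label{nonzero}
\log\det\Box'=-(\nu_+-\nu_-)\Big((1-2\alpha)\log\frac\epsilon2+\log\frac{\Gamma(\alpha)}{\Gamma(1-\alpha)}\Big)+O(\epsilon).
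\end{equation}

\textbf{Step 4. The case $0<\alpha<1$.} Here $\Box'=\Box$ and there is no cohomology. The correction term in \eqref{ren} is $(1-2\alpha)(\nu_+-\nu_-)\log\epsilon$, which cancels the logarithm of $\epsilon$ in \eqref{nonzero}. Letting $\epsilon\to0$ in \eqref{model}, we get
\[
\tilde c(\alpha,\beta_+)+\tilde c(1-\alpha,\beta_-)=(\nu_+-\nu_-)\log\frac{2^{2\alpha-1}\Gamma(\alpha)}{\Gamma(1-\alpha)} .
\]
Taking $\nu_-=-\nu_+$ and using \eqref{serre}, we obtain $\tilde c=c$.

\textbf{Step 5. The case $\alpha=0$.} Write $\nu=\nu_\pm$. It remains to compute the determinant of $\HH_0$, whose potential equals $\nu^2$ near both ends. Put $k=\sqrt{\mu+\nu^2}$. Let $f_\pm$ solve $(\HH_0+\mu)f=0$ and equal $|y|^{-k}$ near $\pm\infty$.

The operator $-\partial_\ell^2+\nu^2+\mu$ has the regularized determinant $e^{kl}$, where $l$ is the finite part of the total length. By the Jost--Pais formula \cite{JP}, the determinant of $\HH_0+\mu$ relative to this operator is the Wronskian of the solutions asymptotic to $e^{\mp k\ell}$, divided by $2k$. The two facts together give
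\[
\det(\HH_0+\mu)=\frac{f_+f_-'-f_+'f_-}{2k}.
\]
Let $T_0$ be the leading coefficient as $\mu\to0$. By Step 3, $\log T=\log T_0+O(\epsilon)$.

If $\nu<0$, then $f_\pm=H_\infty^{-1/2}e^{\chi/2}$ at $\mu=0$. The Wronskian vanishes there, and its derivative in $\mu$ is $\int f_+f_-\,d\ell=\|e\|^2/H_\infty$. So $T_0=\|e\|^2/(2|\nu|H_\infty)$. By \eqref{ren}, $\|v\|_\ren^2=TH_\infty/\|e\|^2$, which tends to $1/(2|\nu|)$.

If $\nu>0$, then $E^\natural$ is generated by $ze$ and $we$. The element $v$ corresponds to the class in $H^1(E^\natural)$ dual to $\frac{dz}z\otimes e^*$. The squared norm of this form is $V=\int e^{-\chi}d\ell$. At $\mu=0$ we have $f_+=2\nu H_\infty^{1/2}e^{\chi/2}\int_\ell^\infty e^{-\chi}$, and symmetrically for $f_-$. So $T_0=2\nu H_\infty V$. The weights of $E^\natural$ have $\alpha=1$, so $\|v\|_\ren^2=T/(VH_\infty)$, which tends to $2\nu$.

If $\nu=0$, we take $\chi=0$. Then $\HH_0=-\partial_\ell^2$ and $T_0=1$. The section $e$ has squared norm $2$, since each end contributes $1$. So $\|v\|_\ren^2$ tends to $\frac12$.

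By \eqref{model}, in each case the limit equals $e^{-2\tilde c(0,\beta)}$. This agrees with \eqref{const}, and the proof of Theorem \ref{t:cp} is complete.\qed

\end{document}
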